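# A short proof of exact dimensionality for hyperbolic stationary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Lee proved that ergodic hyperbolic stationary measures, and more generally certain conditional measures of skew products, are exact dimensional, with dimension the sum of a stable and an unstable dimension. We give a short proof of their theorem in full generality. The lower bound is a Cauchy–Schwarz inequality that uses only transversality. The upper bound is a computation with the chain rule for information. A separate final section also proves the existence of the stable and unstable dimensions, which Brown and Lee take from earlier work.

## 1. Introduction

### Setting

Let $M$ be a closed Riemannian manifold and $\theta$ an automorphism of a standard probability space $(\Omega,\nu)$. Let $\omega\mapsto f_\omega\in\mathrm{Diff}^{1+\beta}(M)$, $0<\beta\le1$, be measurable, with $\log^+\|f_\omega\|_{C^{1+\beta}}$ and $\log^+\|f_\omega^{-1}\|_{C^{1+\beta}}$ integrable. On $X=\Omega\times M$ put
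$$F(\omega,x)=(\theta\omega,f_\omega x),\qquad F^k(\omega,x)=(\theta^k\omega,f^{(k)}_\omega x).$$
Let $\mu$ be an ergodic $F$-invariant probability measure with marginal $\nu$ and no zero fibrewise Lyapunov exponent. We write $p=(\omega,x)$, $\pi p=x$, and $B(p,r)=\{q\in X:d(\pi p,\pi q)<r\}$.

The stable set $W^s(p)$ consists of the $y\in M$ for which $d(f^{(k)}_\omega x,f^{(k)}_\omega y)\to0$ exponentially as $k\to+\infty$. The unstable set $W^u(p)$ is defined with $k\to-\infty$. By the stable manifold theorem [Ru, LQ], for almost every $p$ these sets are injectively immersed $C^1$ manifolds, tangent at $x$ to the complementary Oseledets spaces $E^s(p)$ and $E^u(p)$. The manifold topology of a leaf does not depend on the base point chosen in it.

All partitions are measurable in Rokhlin's sense. We write $\eta(p)$ for the atom through $p$, $\mu_p^\eta$ for its conditional measure, and $\gamma\prec\eta$ if $\eta$ refines $\gamma$. We discard invariant null sets when convenient, so that statements about atoms hold at all remaining points. Put
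$$\eta^k=F^{-k}\eta,\qquad \eta^J=\bigvee_{k\in J\cap\mathbb Z}\eta^k,\qquad \eta^+=\eta^{(-\infty,0]}.$$
A partition *determines* $f_\omega$ if $(\omega,x)\mapsto f_\omega$ is constant on its atoms. We call $\eta$ *$s$-subordinate over* $\gamma$ if
$$\eta(p)=\gamma(p)\cap\pi^{-1}V_p,$$
where $V_p$ is a relatively compact neighbourhood of $x$ in the leaf $W^s(p)$. We define *$u$-subordinate* likewise. Finally,
$$\dim(\mu\mid\eta)=\lim_{r\to0}\frac{\log\mu_p^\eta(B(p,r))}{\log r},$$
provided the limit exists and is constant almost everywhere.

### The theorem of Brown and Lee

In [BL], $\theta$ is the natural extension of a one-sided system, and $f_\omega$ depends only on the one-sided coordinate. Let $\mathcal C$ be the partition of $X$ by that coordinate. Then $\mathcal C^1\prec\mathcal C$, the partition $\mathcal C$ determines $f_\omega$, and $\mathcal C^+$ is the partition into fibres $\{\omega\}\times M$. Their optional hypothesis (BD) gives a partition $G$ of finite entropy that determines $f_\omega$ and satisfies $G^{[0,\infty)}=\mathcal C$.

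Let $\xi^s$ be $s$-subordinate over $\mathcal C$, and let $\bar\xi^u$ be $u$-subordinate over $\mathcal C^+$. Under (BD), let $\xi^u$ be $u$-subordinate over $G^{(-\infty,0)}$.

**Theorem A** ([BL, Theorem 2.13]). *Let $\zeta^1\prec\zeta$ and put $\eta^s=\xi^s\vee\zeta$. Consider either of the following cases.*

1. *$\mathcal C\prec\zeta$ and $H(\zeta\mid\zeta^1)<\infty$. Put $\eta^u=\bar\xi^u\vee\zeta^+$.*
2. *(BD) holds and $H(\zeta\vee\mathcal C\mid\zeta^1\vee\mathcal C^1)<\infty$. Put $\eta^u=\xi^u\vee\zeta^+$.*

*Then $\dim(\mu\mid\zeta)$ exists and equals $\dim(\mu\mid\eta^s)+\dim(\mu\mid\eta^u)$.*

In case 2, [BL] also lists a second entropy condition, which we do not need.

For stationary measures, let $\nu_0$ be a discrete law on $\mathrm{Diff}^{1+\beta}(M)$ with finite entropy and the logarithmic moments above. Let $\mu_0$ be an ergodic hyperbolic $\nu_0$-stationary measure. Take for $\mu$ the natural extension of $\nu_0^{\mathbb N}\times\mu_0$, and take $\zeta=\mathcal C$. Then $H(\zeta\mid\zeta^1)=H(\nu_0)$ and $\pi_*\mu_p^\zeta=\mu_0$. So case 1 gives [BL, Theorem 1.2]: *$\mu_0$ is exact dimensional, of dimension $\dim(\mu\mid\xi^s)+\dim(\mu\mid\bar\xi^u)$.*

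We prove the following more general statement, in which $\zeta$ need not satisfy $\zeta^1\prec\zeta$.

**Theorem B.** *Let $\zeta$ be a partition and $Q$ a countable partition of finite entropy. Assume that*
$$\zeta\vee Q=\zeta^1\vee Q,\quad\text{and this partition determines } f_\omega. \tag{H}$$
*Let $\eta^s$ be $s$-subordinate over $\zeta\vee Q^{[0,\infty)}$, and let $\eta^u$ be $u$-subordinate over $\zeta\vee Q^{(-\infty,0)}$.*

*(a) For almost every $p$, as $r\to0$,*
$$\mu_p^\zeta(B(p,r))=\mu_p^{\eta^s}(B(p,r))\;\mu_p^{\eta^u}(B(p,r))\;r^{o(1)}.$$

*(b) The dimensions $\dim(\mu\mid\eta^s)$ and $\dim(\mu\mid\eta^u)$ exist.*

The hypotheses are symmetric in time. Replacing $(F,Q)$ by $(F^{-1},FQ)$ preserves (H) and exchanges $s$ and $u$.

### Previous work

For a single diffeomorphism, Young [Y] proved exact dimensionality of hyperbolic measures on surfaces. In any dimension, Ledrappier and Young [LY] proved the existence of the leafwise dimensions and the upper bound. Barreira, Pesin and Schmeling [BPS] proved the lower bound, settling the Eckmann–Ruelle conjecture.

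Their counting argument was adapted to sample measures by Liu and Xie [LX], to endomorphisms by Shu [S], to a dominated $C^1$ setting by Tong [T], and to Theorem A by Brown and Lee. Ben Ovadia and Rodriguez Hertz [BORH] found a more elementary proof of the lower bound for a diffeomorphism. It rests on a covering lemma for Bowen balls and on their theorem that neutralized local entropy equals local entropy. The existence of the stable dimension in Theorem A is due to Brown and Rodriguez Hertz [BRH], and [BL] takes the leafwise dimensions as given.

### What is new

* **The lower bound needs no dynamics.** It holds for any measure and any two partitions into transverse plaques (§3). The proofs cited above all pass through dynamical entropy.
* **The upper bound needs no counting.** It follows from the chain rule and one lemma of Shannon–McMillan–Breiman type (§5). We never identify the entropy carried by the leaves. Neither bound uses a covering or density theorem.
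* **The product formula holds scale by scale.** The proof of B(a) does not use B(b).

Sections 2–6 replace the whole proof in [BL]. A reader who grants the leafwise dimensions, as [BL] does, can stop there. Section 7 proves their existence without constructing intermediate stable manifolds or holonomy maps. Thus the only results we import are Oseledets' theorem with its Lyapunov norms, the stable manifold theorem, and textbook measure and ergodic theory.

Several ideas are borrowed. Section 3 uses the elementary bilinear Kakeya argument, that transverse tubes meet in boundedly many cubes. Related inequalities for entropy and complexity appear in [KRV, RZ]. Lemma 1(a) is the likelihood-ratio argument used in [AC]. Section 4 is standard Pesin theory together with Mañé's partition [M]. The plans of §5 and §7 come from [LY].

## 2. Information functions

For a countable partition $\alpha$, put $I(\alpha\mid\eta)(p)=-\log\mu_p^\eta(\alpha(p))$. This function is nonnegative and finite almost everywhere, and its integral is $H(\alpha\mid\eta)$. It satisfies
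$$I(\alpha\vee\alpha'\mid\eta)=I(\alpha\mid\eta)+I(\alpha'\mid\eta\vee\alpha),\qquad I(\alpha\mid\eta)\circ F^k=I(\alpha^k\mid\eta^k).$$

For sequences of functions, write $u_n\lesssim v_n$ if $\limsup_n(u_n-v_n)/n\le0$ almost everywhere. Write $u_n\approx v_n$ if this holds in both directions. Markov's inequality and the Borel–Cantelli lemma give, for any measurable set $K$,
$$\sup_n\int_K e^{u_n}d\mu<\infty\quad\Longrightarrow\quad u_n\le2\log n\ \text{ eventually, a.e. on }K. \tag{1}$$

Embed $M$ smoothly in a Euclidean space, so that the Euclidean and Riemannian distances are comparable. Let $\mathcal D_r$ be the partition of $M$ by a grid of cubes of side $c_0r$. The constant $c_0$ is chosen so that the cells have Riemannian diameter less than $r$. A ball of radius $Lr$ meets at most $C(L)$ cells. Put $D_n=\pi^{-1}\mathcal D_{e^{-n}}$.

**Lemma 1.** *In the following statements all the data may depend on $n$.*

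*(a) If $\eta\prec\eta'$, then $I(\alpha\mid\eta')\lesssim I(\alpha\mid\eta)$.*

*(b) If $\phi:X\to M$ is measurable and $r>0$, then*
$$I(\phi^{-1}\mathcal D_r\mid\eta)(p)\lesssim-\log\mu_p^\eta\{q:d(\phi p,\phi q)<3r\}.$$
*In particular, the left side is $\approx0$ if, for almost every $p$ and all large $n$, the set $\phi(\eta(p))$ lies within distance $r$ of $\phi p$.*

*Proof.* (a) Let $Z=\exp\big(I(\alpha\mid\eta')-I(\alpha\mid\eta)\big)$. Then
$$\int Z\,d\mu_p^{\eta'}=\sum_{A\in\alpha:\ \mu_p^{\eta'}(A)>0}\mu_p^\eta(A)\le1.$$
Integrate over $p$ and apply (1).

(b) Every probability measure $\sigma$ on $M$ satisfies
$$\int\frac{\sigma\{y:d(x,y)<3r\}}{\sigma(\mathcal D_r(x))}\,d\sigma(x)\le\sum_{D\in\mathcal D_r}\sigma\{y:d(y,D)<3r\}\le C(3).$$
Take $\sigma=\phi_*\mu_p^\eta$, integrate over $p$, and apply (1). ∎

Since $D_n(p)\subset B(p,e^{-n})$, part (b) lets us replace balls by cells. Almost everywhere,
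$$-\log\mu_p^\eta(B(p,r))=I(D_n\mid\eta)(p)+o(n)\quad\text{uniformly for } e^{-n}\le r\le e^{1-n}. \tag{2}$$

## 3. The lower bound

**Proposition 2.** $\;I(D_n\mid\eta^s)+I(D_n\mid\eta^u)\lesssim I(D_n\mid\zeta)$.

The proof uses only that $\eta^s$ and $\eta^u$ refine $\zeta$, and that their atoms project into relatively compact pieces of transverse leaves.

*Proof.* **Localization.** Consider the countable family of closed cones generated by finitely many rational balls in the ambient space. Since $E^s(p)\cap E^u(p)=\{0\}$, this family has members $C^s,C^u$ that meet only at $0$ and whose interiors contain $E^s(p)\setminus\{0\}$ and $E^u(p)\setminus\{0\}$ respectively.

By relative compactness, points of $\pi\eta^*(p)$ that tend to $x$ in $M$ also tend to $x$ in the leaf. Their directions from $x$ therefore approach $E^*(p)$. So some set $O$ from a countable base of $M$ satisfies
$$\pi p\in O,\qquad \pi\eta^*(p)\cap O\subset\pi p+C^*\quad(*=s,u).$$
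For fixed $(C^s,C^u,O)$, let $K$ be the set of $p$ with these properties. Its complement is analytic, so $K$ is measurable. Countably many such sets cover $X$, so it suffices to work on one of them.

**Two plaques share boundedly many cells.** There is $L$ such that $|v|\le L|v-w|$ for all $v\in C^s$ and $w\in C^u$. Fix atoms $S\in\eta^s$ and $U\in\eta^u$. Suppose that the cells $D,D'\in D_n$ each meet both $S\cap K$ and $U\cap K$. Choose $p\in D$ and $p'\in D'$ in $S\cap K$, and choose $q\in D$ and $q'\in D'$ in $U\cap K$. Then
$$v=\pi p'-\pi p\in C^s,\qquad w=\pi q'-\pi q\in C^u,\qquad |v-w|=O(e^{-n}).$$
Hence $|v|=O(e^{-n})$. So at most $C_K$ cells meet both $S\cap K$ and $U\cap K$, where $C_K$ is independent of $n$, $S$ and $U$.

**Cauchy–Schwarz.** Let $\sigma$ be the conditional measure on a typical atom of $\zeta$. Its conditional measures for $\eta^*$ are the $\mu_p^{\eta^*}$. For $D\in D_n$ put
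$$a^*_D=\int_{D\cap K}\frac{d\sigma(p)}{\mu_p^{\eta^*}(D\cap K)}=\sigma\{p:\mu_p^{\eta^*}(D\cap K)>0\}.$$
The second equality follows by disintegrating $\sigma$ over $\eta^*$. By the previous step,
$$\sum_D a_D^sa_D^u=\iint\#\{D:\mu_p^{\eta^s}(D\cap K)>0,\ \mu_q^{\eta^u}(D\cap K)>0\}\,d\sigma(p)\,d\sigma(q)\le C_K.$$
Apply Cauchy–Schwarz on each $D\cap K$, and then to the sum over $D$:
$$\int_K\left(\frac{\sigma(D_n(p))}{\mu_p^{\eta^s}(D_n(p))\,\mu_p^{\eta^u}(D_n(p))}\right)^{1/2}d\sigma(p)\le\sum_D\sqrt{\sigma(D)\,a_D^sa_D^u}\le\sqrt{C_K}.$$
The integrand is $\exp\frac12\big(I(D_n\mid\eta^s)+I(D_n\mid\eta^u)-I(D_n\mid\zeta)\big)$. Average over the atoms of $\zeta$ and apply (1). ∎

## 4. A partition that tracks orbits

Let $\chi=\min|\lambda|$ and $\Lambda=1+\max|\lambda|$, where $\lambda$ runs over the Lyapunov exponents. Fix $\varepsilon>0$ such that $10\varepsilon$ is less than $1$, than $\chi$, and than every gap between distinct exponents.

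**Lemma 3.** *There are a measurable function $\ell\ge1$ with $\ell\circ F^{\pm1}\le e^\varepsilon\ell$, and functions $\delta_p$ on $M$ with*
$$d(x,y)\le\delta_p(y)\le\ell(p)\,d(x,y),$$
*such that for each $y\in M$ the numbers $t_k=\delta_{F^kp}(f_\omega^{(k)}y)$ have the following properties.*

*(a) If $t_k<1$, then $t_{k\pm1}\le e^\Lambda t_k$.*

*(b) If $t_j<1$ on an interval $J\subset\mathbb Z$, then for each $k\in J$ there is a Lyapunov exponent $\lambda(k)$ with*
$$t_j\ge e^{\lambda(k)(j-k)-\varepsilon|j-k|}\,t_k\qquad\text{for all }j\in J. \tag{3}$$

*Proof.* A positive function $b$ is *tempered* if $\log b(F^kp)=o(|k|)$ almost everywhere. This holds when $\log b$ is integrable. A tempered $b$ is dominated by the tempered function $b'=\sup_ke^{-\varepsilon|k|/3}\,b\circ F^k$, which satisfies $b'\circ F^{\pm1}\le e^{\varepsilon/3}b'$.

Oseledets' theorem provides measurable Lyapunov norms $|\cdot|_p$ on $T_xM$ [A, §4.3]. They agree with the Riemannian norm up to a tempered factor. In these norms, $D_xf_\omega$ stretches the Oseledets space of exponent $\lambda$ by factors between $e^{\lambda-\varepsilon/3}$ and $e^{\lambda+\varepsilon/3}$. We take $|v|_p$ to be the largest of the norms of the Oseledets components of $v$.

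By the $C^{1+\beta}$ hypothesis, there is a function $N\geq1$ with $\log N$ integrable such that, for $|v|\le1/N(\omega)$,
$$f_\omega^{(\pm1)}(\exp_xv)=\exp v^\pm,\qquad |v^\pm-D_xf_\omega^{(\pm1)}v|\le N(\omega)|v|^{1+\beta}.$$
Given $c>0$, we can therefore choose a tempered $b$ for which $\|v\|_p=b(p)|v|_p$ has three properties:

* it dominates the Riemannian norm;
* $\exp_x$ is injective on $\{\|v\|_p\le e^\Lambda\}$;
* if $\|v\|_p<1$, then $|v^\pm-D_xf_\omega^{(\pm1)}v|_{F^{\pm1}p}\le c|v|_p$.

Replace $b$ by $b'$, which preserves these properties. If $c$ is small and $\lambda$ is the exponent of a largest component of $v$, then
$$e^{\pm\lambda-\varepsilon}\|v\|_p\le\|v^\pm\|_{F^{\pm1}p}\le e^\Lambda\|v\|_p\qquad\text{whenever }\|v\|_p<1.$$
Put $\delta_p(y)=\min\{\|v\|_p:\exp_xv=y\}$. This lies between $d(x,y)$ and a tempered multiple of $d(x,y)$. Enlarging that factor as above gives $\ell$.

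The last display gives (a). It also gives, for each $k\in J$, an exponent $\lambda(k)$ with $t_{k\pm1}\ge e^{\pm\lambda(k)-\varepsilon}t_k$. We may assume $y\ne x$. For $k,k+1\in J$ we get
$$\lambda(k)-\varepsilon\le\log(t_{k+1}/t_k)\le\lambda(k+1)+\varepsilon.$$
By the choice of $\varepsilon$, the sequence $\lambda(k)$ is nondecreasing. Multiplying the one-step inequalities from $k$ to $j$ gives (3). ∎

We shall twice use the following fact. If the cells of a partition are labelled by distinct positive integers and the logarithm of the label is integrable, then the partition has finite entropy. This follows from Gibbs' inequality with weights proportional to $j^{-2}$.

**Lemma 4.** *There is a partition $P\succ Q$ of finite entropy with the following properties. Put*
$$\mathcal S=\zeta\vee P^{[0,\infty)},\qquad\mathcal U=\zeta\vee P^{(-\infty,0)}.$$

*(a) If $q\in\mathcal S(p)$, then $W^s(q)=W^s(p)$. If $q\in\mathcal U(p)$, then $W^u(q)=W^u(p)$.*

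*(b) For $m=\lceil2n/\chi\rceil$ we have $I(D_n\mid\zeta\vee P^{[-m,m)})\approx0$.*

*(c) If $q\in\mathcal S(p)$ and $y=\pi q$, then $\pi F^kq=f_\omega^{(k)}y$ and $t_k<1$ for all $k\ge0$.*

*Proof.* Choose $\ell_0$ so that $Y=\{\ell\le\ell_0\}$ has positive measure. For $p\in Y$, let $\tau(p)$ be the sum of the first return times to $Y$ under $F$ and under $F^{-1}$. By Kac's lemma, $\int_Y\tau\,d\mu=2$.

Cut each set $Y\cap\{\tau=j\}$ into at most $e^{Cj}$ pieces whose projections to $M$ have diameter less than $e^{-\Lambda j}/\ell_0$. Label $X\setminus Y$ first, and then these pieces in order of increasing $j$. The logarithm of the label is $O(\tau)$ on $Y$, so this partition has finite entropy. Let $P$ be its join with $Q$.

Let $-\infty\le a\le0\le b\le\infty$. By (H), $\zeta^k\vee P^k=\zeta^{k+1}\vee P^k$ for every $k$. Hence
$$\zeta\vee P^{[a,b)}=\zeta^k\vee P^{[a,b)}\qquad\text{for all integers }k\in[a,b]. \tag{4}$$
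In particular, this partition determines $f_{\theta^k\omega}$ for $k\in[a,b)$. Let $q$ lie in its atom through $p$, and put $y=\pi q$. Then $\pi F^kq=f_\omega^{(k)}y$ for $k\in[a,b]$.

Suppose that the orbit of $p$ visits $Y$ during $[a,b)$. At each such visit $k$ we have $t_k<e^{-\Lambda\tau(F^kp)}$. Lemma 3(a) then gives $t_j<1$ for $|j-k|\le\tau(F^kp)$. These intervals cover $[a,b]$, so $t_j<1$ throughout $[a,b]$.

If $a$ or $b$ is finite, apply (3) with $j=k\pm\min(k-a,b-k)$, taking the sign of $\lambda(k)$. This gives
$$d(\pi F^kp,\pi F^kq)\le t_k<e^{-\chi\min(k-a,\,b-k)/2}\qquad(a\le k\le b).$$
Almost every orbit visits $Y$ in both the past and the future. The intervals $[0,\infty)$ and $(-\infty,0)$ therefore give (a) and (c). The interval $[-m,m)$ with $k=0$ gives (b), by Lemma 1(b). ∎

## 5. The upper bound and the product formula

The next lemma says that, given $\zeta$, the past and the future share only a sublinear amount of information. Its proof is Breiman's argument for the Shannon–McMillan–Breiman theorem.

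**Lemma 5.** *Almost everywhere, as $m\to\infty$,*
$$I(P^{[0,m)}\mid\zeta)=I(P^{[0,m)}\mid\mathcal U)+o(m),\qquad I(P^{[-m,0)}\mid\zeta)=I(P^{[-m,0)}\mid\mathcal S)+o(m).$$

*Proof.* Put $g_k=I(P\mid\zeta\vee P^{[-k,0)})$ and $g=I(P\mid\mathcal U)$. The conditioning partitions increase to $\mathcal U$, and $H(P)<\infty$. So $g_k\to g$ almost everywhere and $\sup_kg_k$ is integrable, by martingale convergence and the Chung–Neveu inequality [P, Chapter 2].

By (4), $g_k\circ F^k=I(P^k\mid\zeta\vee P^{[0,k)})$ and $g\circ F^k=I(P^k\mid\mathcal U\vee P^{[0,k)})$. The chain rule gives
$$I(P^{[0,m)}\mid\zeta)-I(P^{[0,m)}\mid\mathcal U)=\sum_{k=0}^{m-1}(g_k-g)\circ F^k.$$
Divide by $m$. By Birkhoff's theorem, the upper limit of the absolute value is at most $\int\sup_{k\ge j}|g_k-g|\,d\mu$ for every $j$. This tends to $0$ as $j\to\infty$.

The second assertion is the first with $(F,P)$ replaced by $(F^{-1},FP)$. ∎

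**Proposition 6.** $\;I(D_n\mid\zeta)\lesssim I(D_n\mid\mathcal S)+I(D_n\mid\mathcal U)$.

*Proof.* Write $D=D_n$, $A_+=P^{[0,m)}$ and $A_-=P^{[-m,0)}$, with $m$ as in Lemma 4(b). Then
$$\begin{aligned}
I(D\mid\zeta)+I(A_+\vee A_-\mid\zeta\vee D)
&\approx I(A_+\vee A_-\mid\zeta)\\
&\lesssim I(A_+\mid\zeta)+I(A_-\mid\zeta)\\
&\approx I(A_+\mid\mathcal U)+I(A_-\mid\mathcal S)\\
&\le I(D\mid\mathcal U)+I(D\mid\mathcal S)+I(A_+\mid\mathcal U\vee D)+I(A_-\mid\mathcal S\vee D)\\
&\lesssim I(D\mid\mathcal U)+I(D\mid\mathcal S)+I(A_+\mid\zeta\vee A_-\vee D)+I(A_-\mid\zeta\vee D).
\end{aligned}$$
Besides the chain rule, the first line uses Lemma 4(b), the third uses Lemma 5, and the second and fifth use Lemma 1(a). The last two terms add up to $I(A_+\vee A_-\mid\zeta\vee D)$, which cancels. ∎

**Proof of Theorem B(a).** Let $S$ be an atom of $\mathcal S$. It lies in one atom of $\zeta\vee Q^{[0,\infty)}$, and by Lemma 4(a) all its points have the same stable leaf. For $q\in S$, the atom $\eta^s(q)$ therefore contains $S\cap\pi^{-1}V_q$, where $V_q$ is a neighbourhood of $\pi q$ in this leaf. The leaf is second countable, so countably many atoms of $\eta^s$ cover $S$.

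It follows that $w(p)=\mu_p^{\mathcal S}(\eta^s(p))$ is positive almost everywhere, and that $\mu_p^{\mathcal S\vee\eta^s}\le\mu_p^{\mathcal S}/w(p)$. Hence
$$I(D_n\mid\mathcal S)\le I(D_n\mid\mathcal S\vee\eta^s)-\log w\lesssim I(D_n\mid\eta^s).$$
Likewise $I(D_n\mid\mathcal U)\lesssim I(D_n\mid\eta^u)$. With Propositions 6 and 2, this gives
$$I(D_n\mid\zeta)\lesssim I(D_n\mid\mathcal S)+I(D_n\mid\mathcal U)\lesssim I(D_n\mid\eta^s)+I(D_n\mid\eta^u)\lesssim I(D_n\mid\zeta).$$
So all these quantities agree up to $o(n)$, and (2) gives B(a). ∎

The middle inequality holds term by term, so we have also proved
$$I(D_n\mid\mathcal S)\approx I(D_n\mid\eta^s). \tag{5}$$

## 6. Theorem B implies Theorem A

We only have to produce $Q$. The two entropy facts we need are classical (cf. [Ro]), and we include their proofs.

**In both cases $H(\zeta\mid\zeta^1)<\infty$.** Only case 2 needs proof. Fix $N$ and put
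$$c=H(G^{[1,N]}\mid\zeta^1)-H(G^{[1,N]}\mid\zeta).$$
Since $\zeta^{k+1}\prec\zeta^k$, the chain rule shows that $H(\alpha\mid\zeta^{k+1})-H(\alpha\mid\zeta^k)$ increases with $\alpha$. For $\alpha=G^{[1,n+N]}$ and $0\le k<n$, this difference is therefore at least $c$. Summing over $k$ gives $nc\le(n+N)H(G)$ for all $n$, so $c\le H(G)$.

For a finite partition $\gamma\prec\zeta$, it follows that
$$H(\gamma\mid\zeta^1)-H(\gamma\mid\zeta^1\vee G^{[1,N]})=H(G^{[1,N]}\mid\zeta^1)-H(G^{[1,N]}\mid\zeta^1\vee\gamma)\le H(G).$$
Let $N\to\infty$ and then $\gamma\uparrow\zeta$. We obtain $H(\zeta\mid\zeta^1)\le H(G)+H(\zeta\mid\zeta^1\vee\mathcal C^1)<\infty$.

**There is a partition $R$ of finite entropy with $\zeta=\zeta^1\vee R$.** Up to a null set, almost every atom of $\zeta^1$ consists of countably many atoms of $\zeta$. Label them $1,2,\dots$ in order of decreasing conditional mass, breaking ties by a measurable real function that generates $\zeta$. The label of $\zeta(p)$ is at most $1/\mu_p^{\zeta^1}(\zeta(p))$, so its logarithm is integrable. Let $R$ be the partition of $X$ by labels.

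By induction, $\zeta\vee R^{[0,\infty)}=\zeta$ and $\zeta\vee R^{(-\infty,0)}=\zeta^+$. Take $Q=R$ in case 1 and $Q=R\vee G$ in case 2. Then (H) holds, and
$$\zeta\vee Q^{[0,\infty)}=\zeta\vee\mathcal C,\qquad
\zeta\vee Q^{(-\infty,0)}=\begin{cases}\zeta^+\vee\mathcal C^+&\text{in case 1},\\ \zeta^+\vee G^{(-\infty,0)}&\text{in case 2}.\end{cases}$$
The partitions $\eta^s$ and $\eta^u$ of Theorem A are subordinate over exactly these partitions. Taking logarithms in B(a) and dividing by $\log r$ proves Theorem A. ∎

## 7. Existence of the leafwise dimensions

We now prove B(b), the input that [BL] takes from earlier work. By time reversal it suffices to treat $\eta^s$. By (2) and (5), we must study $I(D_n\mid\mathcal S)/n$.

Let $-\chi_1>\dots>-\chi_l$ be the negative exponents, and put $\chi_{l+1}=\Lambda$. Fix an integer $c\ge1$, independent of $\varepsilon$, with $c(\chi_{i+1}-\chi_i)\ge4\chi_i$ for all $i\le l$.

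### Step 1. A filtration

For $q\in\mathcal S(p)$ and $k\ge0$, put $d_k=d(\pi F^kp,\pi F^kq)$. By Lemma 4(c), inequality (3) applies on $J=[0,\infty)$, and
$$d_k\le t_k<1,\qquad t_k\le e^{\varepsilon k}\ell(p)\,d_k.$$
For $1\le i\le l+1$, define
$$\mathcal S_i(p)=\{q\in\mathcal S(p):d_k=O(e^{-(\chi_i-\varepsilon)k})\text{ as }k\to\infty\}.$$
These are the classes of an equivalence relation.

Suppose $\pi q\ne\pi p$, and let $j\to\infty$ in (3). This shows that $\lambda(k)<0$. If $q\in\mathcal S_i(p)$, it also shows that $\lambda(k)\le-\chi_i+3\varepsilon$, and hence $\lambda(k)\le-\chi_i$. Taking $j=0$ in (3) gives $t_k\le e^{(\lambda(k)+\varepsilon)k}t_0$. Therefore $\mathcal S_1=\mathcal S$, each atom of $\mathcal S_{l+1}$ projects to a point, and
$$q\in\mathcal S_i(p)\quad\Longrightarrow\quad d_k\le e^{-(\chi_i-\varepsilon)k}\,t_0\quad\text{for all }k\ge0. \tag{6}$$

Each $\mathcal S_i$ is a measurable partition. Indeed, by (6), $\mathcal S_i(p)$ is the part of $\mathcal S(p)$ lying over the closed set
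$$\{y:d(f_\omega^{(k)}x,f_\omega^{(k)}y)\le e^{-(\chi_i-\varepsilon)k}\text{ for all }k\ge0\}.$$
So distinct classes in one atom of $\mathcal S$ are separated by the $\mathcal S_i$-saturations of the sets $\pi^{-1}O$, with $O$ in a countable base of $M$. These saturations are analytic, hence measurable.

By (4), $F^j\mathcal S_i=\mathcal S_i\vee P^{[-j,0)}$ for $j\ge0$. Put $h_i=H(FP\mid\mathcal S_i)$, so that $h_i\ge h_{i+1}$. The chain rule and Birkhoff's theorem give
$$I(P^{[-m,0)}\mid\mathcal S_i)=\sum_{j=0}^{m-1}I(FP\mid\mathcal S_i)\circ F^{-j}=mh_i+o(m). \tag{7}$$

Fix $i\le l$ and write $\Delta(\alpha)=I(\alpha\mid\mathcal S_i)-I(\alpha\mid\mathcal S_{i+1})$. We shall prove
$$\frac{n(h_i-h_{i+1})}{\chi_i+(4c+4)\varepsilon}\lesssim\Delta(D_n)\lesssim\frac{n(h_i-h_{i+1})}{\chi_i-\varepsilon}. \tag{8}$$
Both halves use a consequence of the chain rule and Lemma 1(a):
$$\Delta(\alpha')\lesssim\Delta(\alpha\vee\alpha')\le\Delta(\alpha)+I(\alpha'\mid\mathcal S_i\vee\alpha). \tag{9}$$

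### Step 2. Reduction of (8) to one estimate

For the upper bound, take $m=\lceil n/(\chi_i-\varepsilon)\rceil$. Applied at $F^{-m}p$, (6) shows that $(\mathcal S_i\vee P^{[-m,0)})(p)\subset B(p,e^{-n})$. Lemma 1(b), (9) and (7) now give
$$\Delta(D_n)\lesssim\Delta(P^{[-m,0)})\approx m(h_i-h_{i+1}).$$

For the lower bound, take instead
$$m=\left\lfloor\frac n{\chi_i+(4c+4)\varepsilon}\right\rfloor,\qquad\rho=e^{-(\chi_i+3\varepsilon)(c+1)m},\qquad T=(\pi F^{cm})^{-1}\mathcal D_\rho.$$
This pulled-back grid plays the role of the transverse coordinate in [LY]. By (6) and the choice of $c$:

* if $q\in\mathcal S_{i+1}(p)$, then $d_{cm}\le e^{-(\chi_{i+1}-\varepsilon)cm}\le\rho$;
* if $q\in(\mathcal S_i\vee D_n)(p)$, then $d_{cm}\le\ell(p)e^{-n-(\chi_i-\varepsilon)cm}\le\ell(p)e^{-\varepsilon m}\rho$.

Lemma 1(b) gives $I(T\mid\mathcal S_{i+1})\approx0$ and $I(T\mid\mathcal S_i\vee D_n)\approx0$. By (9) and the chain rule,
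$$\Delta(D_n)\gtrsim\Delta(T)\approx I(T\mid\mathcal S_i)\ge I(P^{[-m,0)}\mid\mathcal S_i)-I(P^{[-m,0)}\mid\mathcal S_i\vee T).$$
In view of (7), it remains to prove
$$I(P^{[-m,0)}\mid\mathcal S_i\vee T)\lesssim mh_{i+1}. \tag{10}$$

### Step 3. Proof of (10)

Fix $\kappa>0$. By martingale convergence there is a finite partition $E\prec\mathcal S_{i+1}$ with $H(FP\mid\mathcal S_i\vee E)<h_{i+1}+\kappa$.

Give $X$ a compatible Polish topology. By Lusin's theorem there is a compact set $K$, of measure as close to $1$ as we wish, on which the following are continuous: $\ell$, all the maps $\pi F^k$, the indicators of the cells of $E$, and a real function whose level sets are the atoms of $\mathcal S$.

Let $\mathcal K=\{K,X\setminus K\}$. Let $E'$ agree with $E$ on $K$ and have $X\setminus K$ as one further cell. Since $H(E\mid E')\le\mu(X\setminus K)\log\#E$, we can choose $K$ so that
$$H(\mathcal K)+H(FP\mid\mathcal S_i\vee E')<h_{i+1}+2\kappa. \tag{11}$$

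**Claim.** *For all large $n$ and all $0\le j<m$, we have $E'\prec\mathcal S\vee\mathcal K\vee F^{-j}T$.*

Consider the pairs $p,q\in K$ that lie in one atom of $\mathcal S$, lie in different cells of $E$, and satisfy
$$d_k\le e^{-(\chi_{i+1}-\varepsilon)k}\qquad(0\le k\le N). \tag{12}$$
These pairs form a compact set that decreases with $N$. The intersection over $N$ is empty, because $E\prec\mathcal S_{i+1}$. So we can fix $N$ for which there are no such pairs.

Now let $p,q\in K$ lie in one atom of $\mathcal S\vee F^{-j}T$. Then $d_L<\rho$, where $L=cm+j$. To prove the claim, it suffices to verify (12). Let $k\le N$, and take $n$ so large that $cm\ge N$. If $\lambda(k)\le-\chi_{i+1}$, then comparing with time $0$ in (3) gives (12). Otherwise $\lambda(k)\ge-\chi_i$, and comparing with time $L$ gives
$$d_k\le e^{(\chi_i+\varepsilon)L}\,t_L\le e^{(\chi_i+2\varepsilon)L}\ell(p)\rho\le e^{-\varepsilon m}\max_K\ell.$$
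For large $n$ this also gives (12), uniformly in $p$, $q$ and $j$. The claim is proved.

We use Lemma 1(a) in an iterated form. If $\alpha_1,\dots,\alpha_r$ are countable and $\eta_j\prec\eta\vee\alpha_1\vee\dots\vee\alpha_{j-1}$, with all the data depending on $n$, then
$$I(\alpha_1\vee\dots\vee\alpha_r\mid\eta)\lesssim\sum_{j=1}^rI(\alpha_j\mid\eta_j).$$
Indeed, the exponential of the difference is a product of $r$ factors of the form $Z$ in the proof of Lemma 1(a). Integrating them out from the last to the first shows that its integral is at most $1$, so (1) applies.

Take $\eta=\mathcal S_i\vee T$ and the sequence
$$\mathcal K,\ FP,\ F\mathcal K,\ F^2P,\ \dots,\ F^{m-1}\mathcal K,\ F^mP.$$
Condition $F^j\mathcal K$ on the trivial partition, and condition $F^{j+1}P$ on $F^j(\mathcal S_i\vee E')$. This is allowed for large $n$, because the claim gives
$$F^j(\mathcal S_i\vee E')\prec\mathcal S_i\vee T\vee P^{[-j,0)}\vee F^j\mathcal K.$$
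By Birkhoff's theorem and (11),
$$I(P^{[-m,0)}\mid\mathcal S_i\vee T)\lesssim\sum_{j=0}^{m-1}\big(I(\mathcal K)+I(FP\mid\mathcal S_i\vee E')\big)\circ F^{-j}\lesssim m(h_{i+1}+2\kappa).$$
Letting $\kappa\to0$ proves (10), and hence (8).

### Step 4. Conclusion

Sum (8) over $i$. The middle terms telescope to $I(D_n\mid\mathcal S)$. By (5), the lower and upper limits of $I(D_n\mid\eta^s)/n$ lie almost everywhere between the finite constants
$$\sum_{i=1}^l\frac{h_i-h_{i+1}}{\chi_i+(4c+4)\varepsilon}\qquad\text{and}\qquad\sum_{i=1}^l\frac{h_i-h_{i+1}}{\chi_i-\varepsilon}.$$
The $h_i$ may depend on $\varepsilon$. However, the second constant is at most $1+O(\varepsilon)$ times the first, with an implied constant that depends only on the exponents. Since $\eta^s$ does not depend on $\varepsilon$, letting $\varepsilon\to0$ shows that $I(D_n\mid\eta^s)/n$ converges almost everywhere to a constant. By (2), this proves Theorem B(b). ∎

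## References

[A] L. Arnold, *Random Dynamical Systems*, Springer, 1998.

[AC] P. Algoet and T. Cover, A sandwich proof of the Shannon–McMillan–Breiman theorem, *Ann. Probab.* 16 (1988).

[BL] A. Brown and H. Lee, Exact dimensionality of hyperbolic stationary measures, arXiv:2611.41830.

[BORH] S. Ben Ovadia and F. Rodriguez Hertz, Neutralized local entropy and dimension bounds for invariant measures, arXiv:2302.10874.

[BPS] L. Barreira, Ya. Pesin and J. Schmeling, Dimension and product structure of hyperbolic measures, *Ann. of Math.* 149 (1999).

[BRH] A. Brown and F. Rodriguez Hertz, Entropy formula for Furstenberg entropy: invariance principle and exact dimensionality of contracting stationary measures, arXiv:2611.41798.

[KRV] T. Kaced, A. Romashchenko and N. Vereshchagin, Conditional information inequalities and combinatorial applications, arXiv:1501.04867.

[LQ] P.-D. Liu and M. Qian, *Smooth Ergodic Theory of Random Dynamical Systems*, Lecture Notes in Math. 1606, Springer, 1995.

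[LX] P.-D. Liu and J.-S. Xie, Dimension of hyperbolic measures of random diffeomorphisms, *Trans. Amer. Math. Soc.* 358 (2006).

[LY] F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms II, *Ann. of Math.* 122 (1985).

[M] R. Mañé, A proof of Pesin's formula, *Ergodic Theory Dynam. Systems* 1 (1981).

[P] W. Parry, *Entropy and Generators in Ergodic Theory*, Benjamin, 1969.

[Ro] V. A. Rokhlin, Lectures on the entropy theory of measure-preserving transformations, *Russian Math. Surveys* 22 (1967).

[Ru] D. Ruelle, Ergodic theory of differentiable dynamical systems, *Publ. Math. IHÉS* 50 (1979).

[RZ] A. Romashchenko and M. Zimand, On a conditional inequality in Kolmogorov complexity and its applications in communication complexity, arXiv:1905.00164.

[S] L. Shu, Dimension theory for invariant measures of endomorphisms, *Comm. Math. Phys.* 298 (2010).

[T] Y. Tong, Ledrappier–Young entropy formula for $C^1$ diffeomorphisms with dominated splitting, Part 2, arXiv:2606.13384.

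[Y] L.-S. Young, Dimension, entropy and Lyapunov exponents, *Ergodic Theory Dynam. Systems* 2 (1982).
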